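# Constant-Competitive Non-Clairvoyant Scheduling in Every Restart System, with Applications to LLM Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Large Language Model (LLM) server must schedule requests whose response lengths, and hence memory demands, are unknown. Constant competitive ratios for total completion time are known for one GPU with an additive Key-Value (KV) cache. Their proofs depend on the geometry of that model and do not cover heterogeneous GPUs, shared prefixes or load-dependent iteration times.

We show that unknown lengths cost only a universal constant factor, whatever the resource constraints are. It suffices that a schedule can be replayed from an empty system and that removing work never hurts. Every such system has a randomized 12-competitive and a deterministic 60.2-competitive non-clairvoyant scheduler for total weighted completion time, even with online arrivals. The proof treats jobs as voters and schedules as candidates. We also convert any polynomial-time clairvoyant constant-factor approximation into a polynomial-time constant-competitive non-clairvoyant scheduler. Finally, we give such a scheduler for heterogeneous GPU clusters with prefill costs and shared prefixes.

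## 1 Introduction

An LLM server decides which requests to decode together before it knows how long any response will be. Every decoded token enlarges the KV cache, so an unknown length is also an unknown memory demand. When memory runs out, the server kills requests and recomputes them later (Kwon et al. 2023).

Feng, Yang and Zhang (2026) proved that this uncertainty costs a factor of at most 61.92 in total completion time on one GPU with identical prompts. They left open heterogeneous prompts, online arrivals, and multiple GPUs with different memory capacities. Feng, Liu, Yang and Zhang (2026) obtained a constant ratio for the first two extensions by splitting the jobs into three geometric regimes.

Both analyses charge each job its memory-time area, and both probe lengths by geometric scaling. Deployed systems undermine these tools. With prefix caching (Zheng et al. 2024), a job has no area of its own, since its cost depends on which jobs run beside it. With unequal GPUs, a slightly longer response may no longer fit on the fast device, so doubling a guess can multiply its cost by an arbitrary factor. Each further feature changes the geometry again. This suggests a more basic question.

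> *In which serving systems is the cost of not knowing the response lengths bounded by a constant?*

We study *restart systems*, which are defined by two properties. A schedule designed for assumed lengths can be run on the true jobs, and it completes those whose lengths were not underestimated. Deleting or shortening jobs never makes the remaining work take longer. Nothing is assumed about how jobs share resources.

### 1.1 Our Contributions

> **Main Result (I).** Every restart system has a randomized 12-competitive and a deterministic 60.2-competitive non-clairvoyant scheduler for total weighted completion time with online arrivals (Theorem 1).

These schedulers may need exponential computation. The second result shows that, for constant ratios, the only computational obstacle is the clairvoyant problem.

> **Main Result (II).** In every restart system, a polynomial-time clairvoyant $\alpha$-approximation yields a polynomial-time non-clairvoyant scheduler with competitive ratio $O(\alpha^4\log 2\alpha)$, or $O(\alpha^3)$ with randomization (Theorem 2).

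The third result answers the multi-GPU question of Feng, Yang and Zhang.

> **Main Result (III).** There is a deterministic polynomial-time $O(1)$-competitive scheduler for GPUs with arbitrary capacities and speeds. It allows arbitrary prompts, prefill costs, load-dependent iteration times, and shared prefixes that fill at most half of any GPU (Theorem 3). With fixed iteration times and no sharing, linear programming gives a randomized ratio of 64 (Theorem 4).

| Setting | This work: existence | This work: efficient | Prior work |
|---|---|---|---|
| One GPU, identical prompts | 60.2; 12† | $O(1)$; 64†‡ | 61.92 (no weights or arrivals) |
| One GPU, arbitrary prompts | 60.2; 12† | $O(1)$; 64†‡ | $O(1)$ (no weights) |
| Heterogeneous GPUs | 60.2; 12† | $O(1)$; 64†‡ | open |
| With prefix sharing and prefill | 60.2; 12† | $O(1)$, for prefixes as in (III) | none known to us |
| Every restart system | 60.2; 12† | $\mathrm{poly}(\alpha)$ | none known to us |

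*Table 1. Competitive ratios. † Randomized. ‡ Pseudo-polynomial time. The prior algorithms are deterministic and run in polynomial time.*

The constants hidden in Theorems 2 and 3 are large. As in Feng, Liu, Yang and Zhang (2026), the objective under online arrivals is completion time. Flow time has polynomial lower bounds already on one GPU (Jaillet et al. 2025; D'Ambrosio 2026). The two objectives coincide when all jobs arrive at time zero.

### 1.2 Overview of the Techniques

**Schedules as candidates.** Fix a time budget. Each schedule within the budget carries each job to some number of tokens, and a job prefers schedules that carry it further. These preferences are known even though the lengths are not. If the optimum completes a job and we do not, then that job strictly prefers the optimum's schedule to ours. We therefore want a schedule to which no alternative is preferred by too many jobs.

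**Lotteries and committees.** A single such schedule need not exist. Among the token vectors $(1,2,3)$, $(2,3,1)$ and $(3,1,2)$, each loses to another by two votes to one. Social choice theory resolves such cycles with a lottery or a small committee, whose guarantee does not depend on the number of candidates. We use variants that also put a price on time.

**Contraction of the backlog.** Suppose that the optimum could finish most of our unfinished weight within the budget. Then one election lets us finish a constant fraction of it. We repeat the election among the unfinished jobs, and let the budget grow more slowly than their weight shrinks.

**Learning the lottery.** For efficiency, each job keeps weights on its possible lengths and reports a low quantile. A clairvoyant algorithm schedules the reported lengths. Served jobs then shift their weights upward, and the others downward. After a number of simulated iterations logarithmic in the maximum length, the schedules found form an adequate lottery.

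### 1.3 Further Related Work

**Scheduling for LLM inference.** Jaillet et al. (2025) introduced the KV-cache model. Chen, Ye and Zhou (2025) gave a logarithmic non-clairvoyant ratio for large memory. Bao (2026) gives an asymptotically optimal clairvoyant scheduler and a non-clairvoyant lower bound of 2.

**Non-clairvoyant scheduling.** Im, Kulkarni and Munagala (2018) used market equilibria to obtain a constant ratio under polyhedral rate constraints, and Jäger, Lindermayr and Megow (2024) improved the constant. This is the closest general theorem. It needs lossless preemption and constraints that do not change as jobs progress. For kill-and-restart, constant ratios are known on one machine and on identical machines (Jäger, Sagnol, Schmidt genannt Waldschmidt and Warode 2025; Jäger, Klimm, Schicker and Warode 2026).

**Min-sum objectives.** Geometric phases are classical (Hall, Schulz, Shmoys and Wein 1997). Our recursion for the unfinished weight is of the kind used by Im, Nagarajan and van der Zwaan (2016).

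**Social choice.** Lemma 2 adapts the minimax argument behind maximal and stable lotteries (Fishburn 1984; Cheng, Jiang, Munagala and Wang 2020). Jiang, Munagala and Wang (2020) and Charikar et al. (2025) proved that small undominated committees exist. Nguyen, Song and Lin (2025) showed that some $k$ candidates leave at most a fraction $\beta+(1-\beta)^k$ of the voters preferring any one outsider to all of them. Lemma 3 is a version of their theorem with costs, for which we give a direct proof. We know of no earlier use of these ideas in non-clairvoyant scheduling.

## 2 Preliminaries

### 2.1 Model and Objective

**Jobs.** Job $j\in[n]$ has a positive integer weight $w_j$, an arrival time $r_j\ge0$, a cap $L_j$, and a hidden length $o_j\in\{1,\dots,L_j\}$. Let $L=\max_jL_j$ and $w(S)=\sum_{j\in S}w_j$. The vector $o\mathbf 1_S$ equals $o$ on $S$ and is zero elsewhere.

**Systems.** For every set of jobs with given lengths and arrival times, a *system* specifies the feasible schedules and their completion times $C_j$. Schedules start from an idle state, in which the scheduler may wait. No job completes before it arrives, and the time unit is such that no job completes before time 1. A *non-clairvoyant* scheduler learns everything about job $j$ except $o_j$ at time $r_j$, and it observes completions.

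**Plans.** Take some jobs, all present at time zero, give them assumed lengths, and choose a feasible schedule. Its restriction to $[0,d]$ is a *plan* of duration $d$. The plan's *target* $x_j$ is the assumed length of $j$ if $j$ completes by time $d$, and is zero otherwise.

Let $c(x)$ be the least duration of a plan that has targets $x$ and involves only the jobs with $x_j\ge1$. We assume that this minimum exists for all integer vectors with $0\le x_j\le L_j$. Thus $c$ is the clairvoyant makespan function, and $c(0)=0$.

**Definition 1 (Restart system).** A system is a *restart system* if it has the following two properties.

- *Replay.* Whenever the system is idle, a non-clairvoyant scheduler can run any plan whose jobs have arrived, even if some of them are already complete. Every job with $o_j\le x_j$ then completes no later than in the plan, measured from the start of the replay. After the plan's duration the system is idle again.
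- *Monotonicity.* If a feasible schedule for any lengths $o$ completes a set $G$ by time $t$, then $c(x)\le t$ for all $x\le o\mathbf 1_G$.

In particular, $c$ is nondecreasing.

**Objective and benchmark.** The cost of a schedule is $\sum_jw_jC_j$, and $\mathrm{OPT}$ is the least cost for the true instance. A scheduler is $\Gamma$-competitive if its expected cost is at most $\Gamma\cdot\mathrm{OPT}$ on every fixed instance.

### 2.2 Discussion on the Model Primitives

**The cluster model.** Our main example has $m$ GPUs, and GPU $g$ holds at most $M_g$ tokens. The prompt of job $j$ consists of a shared prefix $P_j$ followed by $s_j$ private tokens. The prefixes are root paths in a tree of tokens, given in compressed form. We assume $|P_j|+s_j+L_j\le\max_gM_g$.

Each GPU works in its own rounds and may wait between them. In a round it decodes one token for each job in a batch. For each such job it must hold the prompt and the response so far, including the new token. Shared tokens are counted once. A round on GPU $g$ lasts

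$$\tau_{g,0}+\tau_{g,1}\cdot\#\{\text{tokens held}\}+\tau_{g,2}\cdot\#\{\text{tokens newly added to the cache}\},$$

where $\tau_{g,0}\ge1$ and $\tau_{g,1},\tau_{g,2}\ge0$ are integers. The last term includes prefill. A killed job loses its response and may restart at once on any GPU. The system is idle when all caches are empty. The model of the two papers of Feng et al. is the case $m=1$, $P_j=\emptyset$ and $(\tau_{1,0},\tau_{1,1},\tau_{1,2})=(1,0,0)$.

This is a restart system. Suppose that a job ends early or is deleted. From then on, omit the job and the tokens that belong to it alone. Shared tokens that belong only to deleted jobs can be omitted throughout. The memory constraints still hold and no round becomes longer, which gives Monotonicity. For Replay, also kill each job when it reaches its assumed length, and empty the caches at the end.

**Other systems.** One may add cache migration, swapping to host memory, separate prefill and decode pools, or any iteration time that is nondecreasing in the work done. The deletion argument still applies. Unrelated machines with kill-and-restart also form a restart system.

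## 3 Equilibrium Replay Algorithm

### 3.1 Algorithm Overview

The algorithm works in phases whose scales grow by a factor $b>1$. Each phase uses a subroutine of the following kind.

**Definition 2 (Phase rule).** A *phase rule* receives a set $A$ of arrived unfinished jobs, a scale $T>0$ and a price $\lambda\ge0$. Without knowing $o$, it replays a possibly random sequence of plans for jobs of $A$, possibly with idle time. Let $D$ be the total duration, and let $F\subseteq A$ be the set of jobs completed. The rule is a *$(K,a,\delta)$-rule* if always $T\le D\le KbT$, and

$$\mathbb E\,w(F)\ \ge\ \delta\,w(A)-a\,w(A\setminus G)+\lambda\,(\mathbb E D-Kt) \tag{1}$$

for all lengths $o$, all $t\in[T,bT]$, and all $G\subseteq A$ with $c(o\mathbf 1_G)\le t$.

The last term permits a long phase only if it completes correspondingly more weight.

> **Algorithm 1: Equilibrium Replay Algorithm (ERA).**
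> Given $b$ and a $(K,a,\delta)$-rule, set $T_i=b^i/4$ and $h=\dfrac{K(1+b)}{2\,(1-(1-\delta)b)}$. For $i=0,1,2,\dots$:
> 1. Let $A_i$ be the set of arrived unfinished jobs.
> 2. Run the rule on $A_i$ with scale $T_i$ and price $w(A_i)/(hT_{i+1})$. If $A_i$ is empty, wait for time $T_i$.

**Theorem 1 (Universal competitive ratio).** *In every restart system, ERA is $12$-competitive with a suitable randomized rule, and $60.2$-competitive with a suitable deterministic rule.*

### 3.2 Key Steps and Technical Lemmas

**Step 1: From one phase to the whole schedule.**

**Lemma 1.** *Suppose that $0<\delta<a\le1$, $1<b\le7/5$, $(1-\delta)b<1$ and $b-1\le2(a-\delta)$. Then ERA with a $(K,a,\delta)$-rule has competitive ratio at most*

$$\Gamma=\frac{abh}{b-1}=\frac{aKb(1+b)}{2(b-1)\,(1-(1-\delta)b)}.$$

**Step 2: A lottery over plans.**

**Lemma 2.** *For every $b>1$, every restart system has a randomized $(1,\frac23,\frac49)$-rule.*

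**Step 3: A committee of five plans.**

**Lemma 3.** *For every $b>1$, every restart system has a deterministic $(5,1,\frac{130}{243})$-rule.*

### 3.3 Proofs in the Analysis of ERA

*Proof of Lemma 1.* Fix an optimal schedule, and let $R(t)$ be the set of jobs that it has not completed by time $t$. Then $\mathrm{OPT}=\int_0^\infty w(R(t))\,dt$. Let $V_i$ be the set of jobs, arrived or not, that ERA has not completed when phase $i$ starts. Let $D_i$ be the duration of that phase. The cost of ERA is at most $\sum_iD_i\,w(V_i)$.

We first show that

$$V_i\setminus A_i\subseteq R(t)\qquad\text{for all }t\le T_{i+1}. \tag{2}$$

If $T_{i+1}<1$, this holds because no job completes before time 1. Otherwise $T_i\ge5/7$, and phase $i$ starts no earlier than

$$\sum_{i'<i}T_{i'}=\frac{T_i-1/4}{b-1}\ge\frac52\cdot\frac{13}{20}\,T_i\ge T_{i+1}.$$

The jobs of $V_i\setminus A_i$ arrive after that time, which proves (2).

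Put $H_i=hT_i$. By the choice of $h$,

$$(1-\delta)H_{i+1}+\tfrac12K(1+b)T_i=H_i. \tag{3}$$

Condition on the history before phase $i$. For $t\in[T_i,T_{i+1}]$, Monotonicity allows us to take $G=A_i\setminus R(t)$ in (1). Multiply by $H_{i+1}$ and average over $t$ uniform in this interval. By (3),

$$\mathbb E\big[D_i\,w(A_i)+H_{i+1}\,w(A_i\cap V_{i+1})\big]\le H_i\,w(A_i)+aH_{i+1}\operatorname{avg}_t w(A_i\cap R(t)). \tag{4}$$

Now consider the jobs that have not arrived. Since $h\ge K$, we have $\frac12K(b-1)T_i\le(a-\delta)H_{i+1}$. Together with $D_i\le KbT_i$ and (3), this gives

$$D_i+H_{i+1}\le H_i+aH_{i+1}.$$

By (2), inequality (4) therefore also holds with $V_i\setminus A_i$ in place of $A_i$. Adding the two inequalities yields

$$\mathbb E\big[D_i\,w(V_i)+H_{i+1}\,w(V_{i+1})\big]\le H_i\,w(V_i)+\Gamma\int_{T_i}^{T_{i+1}}w(R(t))\,dt.$$

Take expectations, sum over any initial range of phases, and let the range grow. The expected cost of ERA is at most

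$$H_0\,w([n])+\Gamma\int_{T_0}^\infty w(R(t))\,dt.$$

The first term equals $h\int_0^{T_0}w(R(t))\,dt$. Finally, $h\le\Gamma$ because $(b-1)/b<\delta<a$. ∎

For the next two proofs, let $W=w(A)$. Let $X$ be the finite set of target vectors $x$ supported on $A$ with $c(x)\le bT$, and put $d(x)=\max\{c(x),T\}$. To *run* $x$ means to replay a shortest plan for $x$ and wait until time $d(x)$ has elapsed. For $G$ and $t$ as in Definition 2,

$$y^*:=o\mathbf 1_G\in X\qquad\text{and}\qquad d(y^*)\le t. \tag{5}$$

*Proof of Lemma 2.* Consider the zero-sum game in which a maximizer chooses $x\in X$, a minimizer chooses $y\in X$, and the payoff is

$$U(x,y)=\sum_{j\in A}w_j\Big(\mathbf 1[1\le y_j\le x_j]-\tfrac23\,\mathbf 1[y_j\ge1]+\tfrac29\Big)-\lambda\big(d(x)-d(y)\big).$$

Given any mixed strategy of the minimizer, let the maximizer use an independent copy of it. Put $f_j=\Pr[y_j\ge1]$. Both $x_j$ and $y_j$ are positive with probability $f_j^2$. Given this event, $y_j\le x_j$ with probability at least $1/2$, by symmetry. The duration terms cancel in expectation, so

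$$\mathbb E\,U(x,y)\ge\sum_jw_j\Big(\tfrac12f_j^2-\tfrac23f_j+\tfrac29\Big)=\tfrac12\sum_jw_j\big(f_j-\tfrac23\big)^2\ge0. \tag{6}$$

By the minimax theorem, some distribution $\mu$ on $X$ satisfies $\mathbb E_{x\sim\mu}U(x,y)\ge0$ for every $y\in X$. The game does not depend on $o$, so the rule can draw $x\sim\mu$ and run it.

Every job with $1\le y^*_j\le x_j$ completes. Taking $y=y^*$ and using (5) gives

$$\mathbb E\,w(F)\ge\tfrac23w(G)-\tfrac29W+\lambda(\mathbb ED-t),$$

which is (1) for the stated parameters. ∎

*Proof of Lemma 3.* Consider a finite game between a planner and the jobs of $A$. The planner chooses $x\in X$, and job $j$ chooses $z_j\in\{0,\dots,L_j\}$. The payoffs are

$$\text{planner: }\ w(\{j:x_j>z_j\})-5\lambda\,d(x),\qquad\quad\text{job }j\text{: }\ \min\{x_j,z_j\}-z_j/3.$$

This game does not depend on $o$. Fix a mixed Nash equilibrium, and let $\mu$ be the planner's strategy.

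A job cannot gain by raising or lowering its choice by one. Hence every $z$ in the support of job $j$ satisfies

$$\Pr_\mu[x_j>z]\le\tfrac13\le\Pr_\mu[x_j\ge z]. \tag{7}$$

At $z=L_j$ the left inequality is trivial, and at $z=0$ the right one is. Let $\theta_j$ be the largest value in the support of job $j$.

By (7), the planner's equilibrium payoff is at most $W/3-5\lambda\,\mathbb E_\mu d(x)$. Let $B=\{j\in G:o_j>\theta_j\}$. By (5), deviating to $y^*$ would earn the planner at least $w(B)-5\lambda t$. Therefore

$$w(B)+5\lambda\,\mathbb E_\mu d(x)\le W/3+5\lambda t. \tag{8}$$

For five vectors $x^1,\dots,x^5\in X$, let $D=\sum_kd(x^k)$ and $Z=\{j\in A:\max_kx^k_j<\theta_j\}$. If the vectors are drawn independently from $\mu$, then (7) puts each job in $Z$ with probability at most $(2/3)^5$. So some choice of five vectors satisfies

$$w(Z)+\lambda D\le\tfrac{32}{243}W+5\lambda\,\mathbb E_\mu d(x). \tag{9}$$

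This condition does not involve $o$. The rule selects five such vectors and runs them in turn.

Every job of $G\setminus(B\cup Z)$ completes. Adding (8) and (9) gives

$$w(A\setminus F)+\lambda D\le w(A\setminus G)+\tfrac{113}{243}W+5\lambda t,$$

which is (1). ∎

*Proof of Theorem 1.* Use Lemma 2 with $b=4/3$, or Lemma 3 with $b=7/5$. The hypotheses of Lemma 1 hold in both cases, and $1-(1-\delta)b$ equals $7/27$ and $424/1215$, respectively. The ratios are $12$ and $25515/424<60.2$. ∎

**Remark (Limits of the theorem).** There is no analogue for makespan: on $m$ related machines, deterministic non-clairvoyant algorithms have ratio $\Omega(\log m)$ (Shmoys, Wein and Williamson 1995).

It also matters that each job hides only one number. Suppose a single job hides two numbers and can be run in $k$ unit-time configurations. Let configuration $i$ succeed when the two numbers are at most $i$ and $k+1-i$. If the true pair is $(i,k+1-i)$ for a uniformly random $i$, every scheduler needs expected time at least $(k+1)/2$, whereas $\mathrm{OPT}=1$.

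## 4 Polynomial-Time Reduction to the Clairvoyant Problem

### 4.1 Guarantee of the Reduction

**Theorem 2 (Black-box reduction).** *Consider a restart system with a deterministic polynomial-time $\alpha$-approximation for total weighted completion time when all lengths are known and all jobs arrive at time zero. Then it has a deterministic $O(\alpha^4\log2\alpha)$-competitive and a randomized $O(\alpha^3)$-competitive non-clairvoyant scheduler with online arrivals. Their (expected) running times are polynomial in the input size and $\alpha$.*

For example, suppose that job $j$ takes time $o_jp_{gj}$ on machine $g$, where the $p_{gj}$ are known positive integers. Restarts do not help the clairvoyant optimum, and Skutella (2001) gives a $3/2$-approximation. Theorem 2 thus gives a deterministic polynomial-time $O(1)$-competitive kill-and-restart algorithm on unrelated machines.

### 4.2 Key Steps and Technical Lemmas

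The reduction passes through a weak form of throughput maximization.

**Definition 3 (Oracle).** Let $\sigma\ge1$, and let $\kappa\ge1$ be an integer. A *$(\sigma,\kappa)$-oracle* receives a job set $A$, assumed lengths $\theta$ and a horizon $T$. It returns a plan for jobs of $A$ with duration at most $\sigma T$ and targets $\theta\mathbf 1_S$, where

$$w(S)\ge\tfrac13w(A)-\kappa\,w(A\setminus G)\qquad\text{for every }G\subseteq A\text{ with }c(\theta\mathbf 1_G)\le T.$$

**Step 1: From an oracle to a scheduler.** The weight update in this step is borrowed from noisy binary search (Karp and Kleinberg 2007).

**Lemma 4.** *A deterministic polynomial-time $(\sigma,\kappa)$-oracle yields a deterministic $O(\sigma\kappa^3\log2\kappa)$-competitive and a randomized $O(\sigma\kappa^2)$-competitive non-clairvoyant scheduler. Their (expected) running times are polynomial in the input size, $\kappa$ and $\log\mathrm{OPT}$.*

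**Step 2: From an approximation to an oracle.** A few expensive jobs can dominate the objective and hide poor service to all the others. We remove them by filtering, as in robust statistics (Diakonikolas and Kane 2023).

**Lemma 5.** *An $\alpha$-approximation as in Theorem 2 yields a deterministic polynomial-time $(4\alpha,\lceil\alpha\rceil)$-oracle.*

### 4.3 Proofs in the Analysis of the Reduction

*Proof of Lemma 4.* Set

$$p=\frac1{6\kappa},\qquad\eta=\frac p{24},\qquad b=1+\frac\eta2,\qquad N=\Big\lceil\frac{\ln 2L}{\eta^2}\Big\rceil.$$

We construct a phase rule for a set $A$ and a scale $T$. Let $W=w(A)$.

**Generating plans.** Start with $q_j(\ell)=1$ for all $j\in A$ and $\ell\in[L_j]$. Repeat the following steps $N$ times, without running any job.

1. Let $\theta_j$ be the least integer with $\sum_{\ell\le\theta_j}q_j(\ell)\ge p\sum_\ell q_j(\ell)$.
2. Call the oracle on $(A,\theta,bT)$, and record its plan, with targets $\theta\mathbf 1_S$.
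3. Multiply each $q_j(\ell)$ by $1+\eta\psi_j(\ell)$, where

$$\psi_j(\ell)=\mathbf 1[j\in S]\big(p-\mathbf 1[\ell\le\theta_j]\big)+\tfrac16\big(\mathbf 1[\ell<\theta_j]-p\big).$$

We have $|\psi_j|\le1$. By the choice of $\theta_j$, both terms of $\psi_j$ have nonpositive mean under $q_j$. Hence the total mass of $q_j$ never increases, and $q_j(o_j)\le L$ at the end. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, the average of $\psi_j(o_j)$ over the $N$ iterations is at most

$$\eta+\frac{\ln L}{\eta N}\le2\eta. \tag{10}$$

Let $G$ and $t$ be as in Definition 2. Fix one iteration, and let $O=\{j\in A:o_j<\theta_j\}$. We have $\theta\mathbf 1_{G\setminus O}\le o\mathbf 1_G$, so $c(\theta\mathbf 1_{G\setminus O})\le bT$. The oracle therefore guarantees

$$w(S)\ge\tfrac13W-\kappa\,w(A\setminus G)-\kappa\,w(O).$$

Let $S'=\{j\in S:o_j\le\theta_j\}$. A replay of the plan would complete all of $S'$. Using $p\kappa=1/6$ and $p/6=4\eta$, we obtain

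$$\sum_jw_j\psi_j(o_j)=p\,w(S)-w(S')+\tfrac16w(O)-\tfrac p6W\ \ge\ 4\eta W-\tfrac16w(A\setminus G)-w(S').$$

Let $\phi_j$ be the fraction of recorded plans whose target for $j$ is at least $o_j$. Averaging over the iterations and applying (10) gives

$$\sum_jw_j\phi_j\ge2\eta W-\tfrac16w(A\setminus G). \tag{11}$$

**The randomized rule.** Replay a uniformly random recorded plan, padded to duration at least $T$. With $K=2\sigma$ we have $D\le KT\le Kt$, so the last term of (1) is nonpositive. By (11), this is a $(2\sigma,\frac16,\eta)$-rule.

**The deterministic rule.** Let $\bar\theta_j\ge0$ be the largest integer such that at least a fraction $\eta/2$ of the recorded plans have $x_j\ge\bar\theta_j$. If $o_j>\bar\theta_j$, then $\phi_j<\eta/2$. So (11) implies

$$w(\{j\in A:o_j\le\bar\theta_j\})\ge\tfrac32\eta W-\tfrac16w(A\setminus G).$$

Say that a plan *covers* $j$ if $x_j\ge\bar\theta_j$. For any set of jobs, some recorded plan covers at least a fraction $\eta/2$ of its weight. Greedily choosing $k=\lceil(2/\eta)\ln(2/\eta)\rceil$ plans thus leaves weight at most $\eta W/2$ uncovered. Replaying them in turn, with the same padding, is a $(2k\sigma,\frac16,\eta)$-rule.

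**Ratio and running time.** Lemma 1 applies, with $1-(1-\eta)b\ge\eta/2$. It gives $\Gamma=O(K/\eta^2)$, which is the claimed ratio in both cases.

Each $q_j$ is constant on each of at most $2N+1$ intervals, with rational values of polynomial size. So a phase takes polynomial time. Once $T_i\ge\mathrm{OPT}$, all jobs have arrived by (2), and we may take $G=A_i$. Each later phase multiplies the (expected) unfinished weight by at most $1-\eta$. The weights are integers with sum at most $\mathrm{OPT}$, so the (expected) number of phases is $O(\kappa\log(2\,\mathrm{OPT}))$. ∎

*Proof of Lemma 5.* We may assume that $A$ is nonempty. Start with the integer weights $u_j=3n^2w_j$ for $j\in A$, and repeat the following steps.

1. Run the approximation algorithm on the jobs with $u_j>0$, using weights $u$ and lengths $\theta$. Let $C_j$ be the completion times and $C_{\max}$ their maximum.
2. If $\sum_ju_jC_j\le2\alpha T\,u(A)$, return the restriction of this schedule to $[0,4\alpha T]$.
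3. Otherwise replace each positive $u_j$ by $\lfloor u_j-u_jC_j/C_{\max}\rfloor$.

If all weights vanish, return the empty plan. Each update sets some weight to zero, so there are at most $n$ updates.

Fix $G$ with $c(\theta\mathbf 1_G)\le T$, and let $B=A\setminus G$. In any iteration, one feasible schedule first completes the remaining jobs of $G$ within time $T$ and then replays the computed schedule. Hence

$$\sum_ju_jC_j\le\alpha\Big(T\,u(A)+\sum_{j\in B}u_jC_j\Big).$$

If the test in step 2 fails, it follows that $\sum_{j\in B}u_jC_j\ge\frac1{2\alpha}\sum_ju_jC_j$. Thus, before rounding, at least a fraction $1/(2\alpha)$ of the weight removed in each update comes from $B$. Rounding removes at most $n^2$ in total. The final weights therefore satisfy

$$u(A)\ge3n^2\big(w(A)-2\alpha\,w(B)\big)-n^2.$$

By Markov's inequality, the set $S$ completed by the returned plan has $u(S)\ge u(A)/2$. Since $u\le3n^2w$ and $w(A)\ge1$,

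$$w(S)\ge\tfrac12w(A)-\alpha\,w(B)-\tfrac16\ge\tfrac13w(A)-\alpha\,w(B).\qquad∎$$

*Proof of Theorem 2.* Combine Lemmas 4 and 5. The quantity $\log\mathrm{OPT}$ is polynomially bounded, because one feasible schedule waits for the last arrival and then runs the output of the approximation algorithm. ∎

## 5 Efficient Algorithms for Heterogeneous GPU Clusters

### 5.1 Shared Prefixes and Prefill Costs

**Theorem 3.** *In the cluster model, suppose that $|P_j|\le M_g/2$ for all $j$ and $g$. Then there is a deterministic polynomial-time $O(1)$-competitive non-clairvoyant scheduler for total weighted completion time with online arrivals.*

The hypothesis places no restriction on private prompt tokens or on responses.

We construct an oracle. Fix assumed lengths $\theta$, a horizon $T$ and one GPU, and drop the index $g$. Extend $P_j$ by a private path of $s_j+\theta_j$ tokens, and call the resulting root path $Q_j$. Job $j$ is *eligible* if $|Q_j|\le M$ and $\tau_0\theta_j\le T$. Define

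$$\pi(\ell)=\tau_2+\ell\,(\tau_1+\tau_0/M),\qquad\pi_k=2^k\pi(1).$$

The *class* of job $j$ is the integer $k\ge0$ with $\pi_k/2<\pi(\theta_j)\le\pi_k$. For a job set $S$, let $v_k$ be the number of tokens in the union of the paths $Q_j$ of its class-$k$ jobs. Put

$$f(S)=\sum_k\pi_kv_k.$$

This nondecreasing set function replaces memory-time area. The packing below resembles the packing of virtual machines with hierarchical page sharing (Sindelar, Sitaraman and Shenoy 2011).

**Lemma 6.** *(i) If a plan with assumed lengths $\theta$ completes $S$ on this GPU by time $T$, then all jobs of $S$ are eligible and $f(S)\le8T$.*

*(ii) If all jobs of $S$ are eligible and $f(S)\le8T$, then a plan completing $S$ on this GPU within time $44T$ can be found in polynomial time.*

*Proof.* (i) Eligibility is immediate. A round holds at most $M$ tokens, so we may charge $\tau_1+\tau_0/M$ of its duration to each token held, and $\tau_2$ to each token added. A token held in at least $\ell\ge1$ rounds is then charged at least $\pi(\ell)$.

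Each prompt token of $j\in S$ is held in at least $\theta_j$ rounds. The response tokens of $j$ are together charged at least $\sum_{\ell=1}^{\theta_j}\pi(\ell)\ge\theta_j\pi(\theta_j)/2$. Hence

$$\sum_{e\,\in\,\bigcup_{j\in S}Q_j}\ \max_{j\in S:\,e\in Q_j}\pi(\theta_j)\le2T.$$

The $\pi_k$ grow geometrically, so each token contributes to $f(S)$ at most four times its term in this sum.

(ii) Treat the classes one after another. List the jobs of class $k$ in depth-first order of the extended tree. Cut the list greedily into maximal consecutive batches whose paths have a union of at most $M$ tokens. Run each batch in lockstep from an empty cache.

Let $\ell_k$ be the greatest length in class $k$. A batch whose union has $v$ tokens takes time at most

$$\tau_0\ell_k+v(\tau_1\ell_k+\tau_2)\le\min\{M\pi_k,\ \tau_0\ell_k+v\pi_k\}.$$

If the class forms one batch, it takes time at most $\tau_0\ell_k+v_k\pi_k$.

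Otherwise $v_k>M$. Group consecutive batches into disjoint pairs. The union of a pair has more than $M$ tokens. By the depth-first order, those of its tokens that also occur in earlier jobs lie in the shared prefix of the pair's first job. So each pair introduces more than $M/2$ new tokens. There are thus at most $4v_k/M+1\le5v_k/M$ batches, and the class takes time at most $5v_k\pi_k$.

For nonempty classes with $k'\ge k+2$, we have $\pi(\ell_{k'})>2\pi(\ell_k)\ge\pi(2\ell_k)$, so $\ell_{k'}>2\ell_k$. Summing the even and odd classes separately gives $\tau_0\sum_k\ell_k\le4T$. The total time is at most $5f(S)+4T\le44T$. ∎

*Proof of Theorem 3.* Maximizing $w(S)$ over sets of eligible jobs with $f(S)\le8T$ is a tree knapsack problem. For each class $k$, take a copy of the compressed extended tree, multiply its lengths by $\pi_k$, and put profit $w_j$ on the leaf of each class-$k$ job. We seek an ancestor-closed set of maximum profit and total length at most $8T$. This problem has a fully polynomial-time approximation scheme (Johnson and Niemi 1983), so we can obtain half of the optimum.

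Go through the GPUs in any order, as in the greedy algorithm for multiple knapsacks. On GPU $g$, choose such a set $S_g$ among the jobs not yet chosen. Let $S=\bigcup_gS_g$. By Lemma 6(ii), the GPUs complete $S$ in parallel within time $44T$.

Suppose that $c(\theta\mathbf 1_G)\le T$, and let $G_g$ be the set completed on GPU $g$ in a shortest plan. By Lemma 6(i), the set $G_g\setminus S$ was a feasible choice for GPU $g$. Hence $w(S_g)\ge\frac12w(G_g\setminus S)$. Summing over $g$ gives $w(S)\ge\frac12(w(G)-w(S))$, that is, $w(S)\ge w(G)/3$.

We have built a $(44,1)$-oracle. A serial schedule shows that $\log\mathrm{OPT}$ is polynomially bounded, and Lemma 4 completes the proof. ∎

### 5.2 An Explicit Ratio without Sharing

Without sharing, the game of Lemma 2 can be played directly on a linear relaxation.

**Theorem 4.** *In the cluster model, suppose that $P_j=\emptyset$ and $\tau_{g,1}=\tau_{g,2}=0$ for all $j$ and $g$. Then there is a randomized $64$-competitive non-clairvoyant scheduler whose expected running time is polynomial in the input size and $L$.*

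*Proof.* Let $b=4/3$, and fix $A$, $T$ and $\lambda$. An *option* is a triple $(j,g,\ell)$ with $j\in A$, $1\le\ell\le L_j$, $s_j+\ell\le M_g$ and $\tau_{g,0}\ell\le bT$. Its *load* is $\tau_{g,0}\,\ell(s_j+\ell)/(2M_g)$.

Let $\mathcal X$ be the polytope of pairs $(z,d)$ such that $T\le d\le bT$ and $z$ is a nonnegative weighting of the options, with mass at most 1 per job and total load at most $d$ per GPU. A job of length $\ell$ occupies at least $\ell(s_j+\ell)/2$ token-rounds. So if $c(o\mathbf 1_G)\le t\in[T,bT]$, the options used by a shortest plan give an integral point of $\mathcal X$ with $d=t$.

**The lottery.** A point of $\mathcal X$ gives each job a distribution over targets, with the missing mass on zero. Extend the payoff $U$ of Lemma 2 to $\mathcal X\times\mathcal X$ by drawing $x_j$ and $y_j$ independently from these distributions. Use the $d$-coordinates as durations, and $\frac{16}3\lambda$ as the price.

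The extended payoff is affine in each argument, and it is nonnegative on the diagonal by the calculation in (6). By the minimax theorem, some $(z,d)$ has nonnegative payoff against all of $\mathcal X$. We find such a point by linear programming, after dualizing the inner minimization.

**Rounding.** We follow Shmoys and Tardos (1993). On each GPU, sort the options by nonincreasing load and cut their mass into consecutive slots of mass 1, the last possibly smaller. This gives a fractional matching between jobs and slots, with edges labeled by options. Sample an integral matching with the same edge marginals. Each job then has the target distribution prescribed by $z$.

The option in any slot after the first has load at most the average load of the preceding slot. These options therefore have total load at most $d$ on each GPU.

**Packing.** On GPU $g$, run the option from the first slot alone, in time at most $bT\le\frac43d$. View each other option as a rectangle of width $s_j+\ell$ and height $\ell$. Steinberg (1997) packs rectangles into an $M\times H$ box in polynomial time whenever their widths are at most $M$, their heights are at most $H/2$, and their total area is at most $MH/2$. These conditions hold for $M=M_g$ and $H=4d/\tau_{g,0}$. Rounding the starting heights down to integers keeps the rectangles disjoint and gives a feasible schedule of duration at most $4d$.

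Pad the phase to duration $D=\frac{16}3d$. As in Lemma 2, we obtain a $(\frac{16}3,\frac23,\frac49)$-rule, and Lemma 1 gives the ratio $\frac{16}3\cdot12=64$. Once $T_i\ge\mathrm{OPT}$, inequality (1) with $G=A_i$ and $t=T_i$ shows that each phase completes an expected fraction of at least $4/9$ of the unfinished weight. So the expected number of phases is $O(\log(2\,\mathrm{OPT}))$. ∎

## 6 Conclusion and Future Directions

For total weighted completion time, constant competitiveness does not depend on the shape of the KV cache or on the architecture of the server. It follows from the ability to restart, together with the fact that each job hides a single number. A new serving model of this kind therefore needs only a clairvoyant algorithm.

We leave three questions open. First, we have not determined the best universal constants. Second, we do not know whether the loss in Theorem 2 can be made linear in $\alpha$. Third, Theorem 1 covers shared prefixes that almost fill a GPU, but Theorem 3 does not. By Theorem 2, a clairvoyant constant-factor approximation for that case would close the gap.
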